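\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The chromatic number of large queen graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The queen graph $G_n$ has the cells of an $n\times n$ chessboard as vertices, two
cells being adjacent if they share a row, a column, or a diagonal. Its chromatic
number is at least $n$, with equality exactly when the board can be partitioned
into solutions of the $n$-queens problem. Such partitions have been known when
$n$ is coprime to $6$, and when $n$ is the product of such a number and one of a
few orders handled by computer. It is here shown that $G_n$ has chromatic number
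$n$ for all sufficiently large $n$. The colorings are obtained by prescribing a
translation-invariant structure for most color classes and fitting a small number
of exceptional classes into it.
\end{abstract}

\section{Introduction}

The \emph{queen graph} $G_n$ is the graph on the cells of an $n\times n$ board in
which two cells are adjacent if a queen can move from one to the other. A row is
a clique, so $\chi(G_n)\geq n$. An independent set of size $n$ is a solution of the
$n$-queens problem, and $\chi(G_n)=n$ holds exactly when the board can be
partitioned into such solutions.

The problem of determining $\chi(G_n)$ was studied by Iyer and Menon \cite{IM66} in
1966; see \cite{BS09} for its history. If $\gcd(n,6)=1$, then the translates of one
linear solution on the torus partition the board. This gives $\chi(G_n)=n$ for
these orders and $\chi(G_n)\leq n+3$ in general. P\'olya \cite{P18} showed that no
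other order has a solution on the torus. In line with this, $\chi(G_n)>n$ for
$n=2,3,4,6,8,9,10$, and it was once believed that equality requires
$\gcd(n,6)=1$. Vasquez \cite{V04} refuted this by computer for $n=12$ and $n=14$.
Searches with prescribed symmetries later settled some more orders, among them
$15$, $16$, $18$, $20$, $21$, $22$, $24$, $28$, and $32$ \cite{V06,VV18}. A product
construction multiplies any of these orders by a number coprime to $6$
\cite{AY86,V06}.

These results have led to the question of whether $\chi(G_n)=n$ for all $n\geq 11$;
see \cite{JMSW17}. To the best of our knowledge, no other infinite families have
been found. The question has thus been open for all large powers of $2$ and $3$,
and for twice any large prime. We shall prove that $\chi(G_n)=n$ for all sufficiently
large $n$. The threshold is not computed, so finitely many orders remain undecided.

Our construction loosely resembles the approach of Kokkala and \"Osterg{\aa}rd \cite{KO16} to the
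square of the $8$-cube. They treat a coloring as a partition into codes, prescribe
a group, and separate an exceptional class from the classes that form orbits. Here
the group consists of translations, and it is prescribed for a coarsening of the
partition. The exceptional classes are first designed modulo the group, and the
freedom left inside the coarse classes takes the place of a computer search. We
use the classical prolongation of Latin squares \cite{DK74}, products with
independently chosen ingredients in the spirit of Wilson \cite{W74}, and a variant
of the absorbing switch of Luria and Simkin \cite{LS22}.

The paper is organized in the following way. Section~\ref{sec:latin} contains
definitions and a flexible family of pandiagonal Latin squares. In
Section~\ref{sec:prolong} we give conditions under which such a square can be
enlarged to a coloring of a queen graph. The exceptional color classes are
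constructed in Sections~\ref{sec:special} and~\ref{sec:ordinary}, a square that fits
them is found in Section~\ref{sec:symbols}, and the main theorem is deduced in
Section~\ref{sec:results}.

\section{Latin squares and queen graphs}
\label{sec:latin}

The \emph{cell} $(i,j)\in\Z^2$ lies in row $i$ and column $j$. A \emph{diagonal} is
the set of all cells with a given value of $j-i$, or with a given value of $i+j$.
Rows, columns, and diagonals are \emph{lines}, so there are four directions. The
\emph{board of order} $N$ is $\{0,\dots,N-1\}^2$, and a \emph{solution} is a set of
$N$ of its cells, no two on a line.

A \emph{broken diagonal} consists of the cells of the board with a given value of
$j-i$, or of $i+j$, modulo $N$. An \emph{arc} is a set of cyclically consecutive
cells of a broken diagonal. Rows, columns, and broken diagonals are \emph{toric
lines}. A \emph{pandiagonal square} is an assignment of $N$ symbols to the board in
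which every toric line contains every symbol once. If $\gcd(N,6)=1$, then
$i+2j \bmod N$ is an example.

Let $N=Mk$. The cells with a given \emph{residue} $\beta\in\Z_M^2$ form the
\emph{subboard} $\beta$, which we identify with the board of order $k$ through
$(i,j)\mapsto(\lfloor i/M\rfloor,\lfloor j/M\rfloor)$. A toric line that meets a
subboard meets it in a toric line of that subboard. The following form of the
product construction is standard.

\begin{lem}\label{lem:product}
Let $\lambda$, $\lambda-1$, and $\lambda+1$ be invertible modulo $M$, and let
$L_\beta$ be a pandiagonal square with symbols in $\Z_k$ on each subboard $\beta$.
Giving the cell $(i,j)$ of subboard $\beta$ the symbol
$(i+\lambda j \bmod M,\,L_\beta(i,j))$ yields a pandiagonal square of order $N$.
\end{lem}
\begin{proof}
Two cells of a toric line differ modulo $N$ by $u(1,0)$, $u(0,1)$, or $u(1,\pm1)$. If
the first components of their symbols agree, then $M$ divides $u$. The cells then
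lie on a toric line of one subboard, so the second components differ.
\end{proof}

If the order has many prime factors, then a few symbols can be steered almost at will.

\begin{lem}\label{lem:flexible}
Let $r=80K^2$, where $K$ is a positive integer. Let $m$ be a product of $r$ distinct
primes, the smallest of which is $\mu>r$. Let $z_1,\dots,z_k$, $k\leq K$, be distinct
cells of the board of order $m$. For each $a$, let at most $12$ arcs be given, each
with at least $m/\mu$ cells, lying on distinct broken diagonals that do not contain
$z_a$. Then, for any distinct $\kappa_1,\dots,\kappa_k\in\Z_m$, there is a pandiagonal
square in which $\kappa_a$ occurs in $z_a$ and in each of the arcs given for $a$.
\end{lem}
\begin{proof}
Consider the statements that $z_a\neq z_b$, that $z_a$ is not on one of its broken
diagonals, and that two parallel broken diagonals of $a$ are distinct. There are
fewer than $r$ of them. Each says that an integer, or a pair of integers, is nonzero
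modulo $m$, so it fails modulo $m/\ell$ for at most one prime $\ell\mid m$. Choose
$\ell$ so that all of them remain true modulo $M=m/\ell$.

Two nonparallel broken diagonals of $a$ cross in a single point $z$ modulo $M$, and
$z\not\equiv z_a$. List all these vectors $z-z_a$ and all vectors $z_a-z_b$ with $a<b$.
There are at most $37K^2$ of them. Each is nonzero modulo some prime factor of $M$,
and modulo that prime it is annihilated by $g(i,j)=i+\lambda j$ for at most one
$\lambda$. By the Chinese remainder theorem, there is a $\lambda$ as in
Lemma~\ref{lem:product} such that $g$ is nonzero modulo $M$ on every listed vector.

Each arc of $a$ has at least $M$ cells, so it contains a cell with
$g\equiv g(z_a)\pmod M$. Mark one such cell in each arc, and mark $z_a$. By the
choice of $M$ and $\lambda$, all marked cells lie in different subboards modulo $M$.
On every subboard choose a pandiagonal square of order $\ell$ that has the symbol
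$0$ in the marked cell, if there is one. In the product, the cells marked for $a$
have the symbol $(g(z_a),0)$. These symbols are distinct, and we rename them $\kappa_a$.
\end{proof}

Two general results will be needed. Haxell \cite{H01} proved that if a graph has
maximum degree at most $D\geq1$ and its vertices are partitioned into parts of size
at least $2D$, then some independent set meets every part. McDiarmid's inequality
\cite{M89} concerns a function $X$ of $m$ independent random variables that changes
by at most $b$ when one variable is changed. It states that
$\Pr(|X-\mathbb{E}X|\geq a)\leq2\exp(-2a^2/(mb^2))$.

\section{Prolongations of pandiagonal squares}
\label{sec:prolong}

Let $n=N+t$ with $t\geq5$, and draw $G_n$ on $\{-t,\dots,N-1\}^2$. This consists of
the board of order $N$, the \emph{corner} $\{-t,\dots,-1\}^2$, and the remaining
\emph{border} cells. Assume that $\chi(G_t)=t$, and color the corner properly with
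the \emph{colors} $1,\dots,t$. Each of the diagonals $j-i=\pm1$ misses one color in
the corner, and we name the colors so that neither misses the color $1$.

Let $L$ be a pandiagonal square of order $N$, and let $H_1,\dots,H_t$ be disjoint
solutions of order $N$. A cell $h=(i,j)\in H_x$ is a \emph{hole} of color $x$. Its
\emph{images} are the border cells $(-x,j)$ and $(i,-x)$. The \emph{prolongation}
gives $h$ the color $x$ and writes the symbol $L(h)$ in both images. All other cells
of the board keep their symbols.

The \emph{offset} $d$ of a diagonal $\Delta$ is the value of $|j-i|$ or $|N-1-i-j|$
on it, according to its direction. Let $\overline\Delta$ be the broken diagonal
congruent to $\Delta$ modulo $N$. The arc $\overline\Delta\setminus\Delta$ has
$\min(d,N)$ cells and is called the \emph{gap} of $\Delta$. A \emph{demand} is a pair
$(h,\Delta)$, where $h$ is a hole and $\Delta$ is a diagonal through an image of $h$.
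Each hole has the four demands in Table~\ref{tab:demands}. Their broken diagonals are
distinct exactly when
\begin{equation}\label{eq:distinct}
i\not\equiv j\quad\text{and}\quad i+j\not\equiv-2x\pmod N .
\end{equation}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{cccc}
Kind & Image & Offset $d$ & Gap cell number $w$, $0\leq w<d\leq N$\\
\hline
1 & $(-x,j)$ & $j+x$ & $(N-d+w,\,w)$\\
2 & $(-x,j)$ & $N-1-j+x$ & $(N-d+w,\,N-1-w)$\\
3 & $(i,-x)$ & $i+x$ & $(w,\,N-d+w)$\\
4 & $(i,-x)$ & $N-1-i+x$ & $(N-d+w,\,N-1-w)$
\end{tabular}
\caption{Demands of a hole $(i,j)$ of color $x$}
\label{tab:demands}
\end{center}
\end{table}

\begin{lem}\label{lem:prolong}
The prolongation is a proper $n$-coloring of $G_n$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item No hole shares a diagonal with a corner cell of its color.
\item $L$ is injective on each $H_x$.
\item For each demand $(h,\Delta)$, the cell of $\overline\Delta$ with symbol $L(h)$
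is a hole or lies in the gap of $\Delta$.
\item Distinct border cells on a diagonal receive distinct symbols.
\end{enumerate}
\end{lem}
\begin{proof}
The $t$ colors form independent sets by (i). In each row and column of the board,
the symbols of the holes have merely been moved to the border. In the new rows and
columns no symbol is repeated, by (ii). On a diagonal, a repeated symbol would
involve a border cell, and this is excluded by (iii) and (iv).
\end{proof}

We now fix the parameters. Let $K$ be an absolute constant, specified in
Section~\ref{sec:symbols}, and let $r=80K^2$. Until Section~\ref{sec:results} we
assume that $n$ is sufficiently large, that $\chi(G_t)=t$, and that
\begin{equation}\label{eq:parameters}
N=mp,\qquad \gcd(p,210m)=1,\qquad m\leq t\leq 211(r+1)m,
\end{equation}
where $m$ is a product of $r$ distinct primes between $\log n$ and $2^r\log n$. Thus
$m$ and $t$ are of order $(\log n)^r$, while $p=n^{1-o(1)}$. The constants implied by
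$O(1)$ do not depend on $K$. Put $\eps=10^{-14}$, and call a row or a column
\emph{central} if its index lies between $2\eps N$ and $(1-2\eps)N$.

From now on residues and subboards are taken modulo $p$, and fractions in formulas
for residues are evaluated in $\Z_p$. The \emph{type} of $(i,j)$ is $s=i+3j\in\Z_p$.
The square $L$ will be a product as in Lemma~\ref{lem:product} with $M=p$ and
$\lambda=3$. Hence the partition by types is prescribed, and its classes form one
orbit under translations.

A \emph{band} is the union of $m$ parallel toric lines that are congruent modulo $p$.
A \emph{track} is a set of $p$ residues of the form
\[
\{(s-3j,\,j): j=\alpha s+\gamma,\ s\in\Z_p\},\qquad
\alpha\in\{-1,\,1,\,\tfrac49,\,\tfrac15,\,\tfrac3{10}\}.
\]
For these values, $\alpha$, $1-2\alpha$, $1-3\alpha$, and $1-4\alpha$ are invertible
modulo $p$. So a track has one residue of each type and one residue in each band.
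Each color will receive a list of $m$ tracks, and one hole for each residue of each
track in the list. In particular, it will have exactly $m$ holes of each type.

For a demand $(h,\Delta)$, the cells of $\overline\Delta$ that have the type of $h$ lie
in one subboard, the \emph{subboard of the demand}. Let $h=(i,j)$ have color $x$ and
type $s$. The subboard of $h$ and those of its demands of kinds $1,2,3,4$ all have
type $s$, and their column residues are
\begin{equation}\label{eq:five}
j,\qquad \frac{s+j+x}4,\qquad \frac{s-j+x}2,\qquad \frac{3j-x}4,\qquad \frac{3j+x}2 .
\end{equation}
We say that these five subboards \emph{serve} $h$. With $u=i+x$ and $v=j+x$, the
values \eqref{eq:five} are $j$ plus $0$, $u/4$, $u/2$, $-v/4$, and $v/2$. For a given
color, a residue (or a cell with this residue) is \emph{top-singular} if the second
or third value equals another of the five. It is \emph{left-singular} if the fourth or
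fifth value does. A column band has at most five top-singular residues, and a row band
has at most five left-singular residues.

\section{Construction}

\subsection{Special holes}
\label{sec:special}

A gap with fewer than $p$ cells does not contain all types, so demands with small
offset need individual treatment. Note that the kind, color, and offset of a demand
determine the column (kinds 1 and 2) or the row (kinds 3 and 4) of its hole. The
following rules introduce the \emph{special} holes. They prescribe the color and the
residue of each, and may \emph{pin} it to a line on which it has to lie. Colors are
counted modulo $t$.

\begin{enumerate}[label=(S\arabic*)]
\item \emph{Kinds $1$, $2$, $3$ with $x\leq d\leq p$ and $d\geq2$.} Put $w=x-1+c$,
where $c=-1$ if $d=2x-1$, $c=1$ if $d=2x+1$ and $x<t$, and $c=0$ otherwise. The gap
cell number $w$ is the \emph{witness} of the demand. On a fixed diagonal the cases
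$c\neq0$ interchange two values of $w$, so the witnesses are distinct. Pin the hole
to its column or row, and give it the residue in this band that has the type of the
witness. Since $w\not\equiv d-x\pmod p$, the hole and the witness lie in different
subboards.

\item \emph{Kind $4$ with $x\leq d\leq2p$.} Pin the hole to its row, and take its
residue from one of the tracks $i=2j+9x+k$, $k\in\{1,2,3\}$. A row band contains at
most two of the rows in question, and at most one of the tracks has $j=-x$ in that
band. We can therefore use each residue of each track at most once, avoid $j=-x$,
and use $k=1$ when $d=2x+1$. The subboard of the demand then differs from that of the
hole. In it we put a second hole, of color $x+1$, pinned to the diagonal of the demand.

\item If $d=2x+1$ and $x<t$ in (S2), then the second hole lies on the diagonal
$i+j=N-2(x+1)$. Its demands of kinds 1 and 3 then have the same broken diagonal. In
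their subboard we put a third hole, of color $x+2$, pinned to the diagonal of the
demand of kind 1. By \eqref{eq:five}, the column residues of the three holes are
\[
-5x-\tfrac32,\qquad -7x-\tfrac94,\qquad -\tfrac{11}2x-\tfrac{31}{16},
\]
which are distinct because $p$ is much larger than $t$.

\item \emph{Kinds $1$, $2$, $3$ with $x=d=1$.} Pin the three holes to column $0$,
column $N-1$, and row $0$, with residues $(0,0)$, $(0,-1)$, and $(0,0)$. In each case
the subboard of the demand differs from that of the hole. In it we put a second hole,
pinned to the diagonal of the demand. For kind 2 this hole has color $3$. For kinds
1 and 3 it has the color that the diagonal misses in the corner.
\end{enumerate}

The residues in (S1)--(S3) lie on the tracks in Table~\ref{tab:tracks}, where $x$ is
the color of the first hole. Each hole in (S4) is given a track of its own, with
$\alpha=1/5$. We add every one of these \emph{special tracks} to the list of the
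corresponding color. Color $x$ then has $k_x\leq22$ special tracks, and no residue of a
listed track has been used twice. For each unused residue of a special track we add
an unpinned special hole.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{lll}
Holes & Color & Track\\
\hline
(S1), kind 1 & $x$ & $j=-s+3x+4c-4$\\
(S1), kind 2 & $x$ & $j=s+3x+2c$\\
(S1), kind 3 & $x$ & $j=(4s-x-4c+4)/9$\\
(S2), first & $x$ & $j=(s-9x-k)/5$\\
(S2), second & $x+1$ & $j=(3s-22x-3k)/10$\\
(S3), third ($x<t$) & $x+2$ & $j=(16s-184x-51)/80$
\end{tabular}
\caption{Special tracks, with $c\in\{-1,0,1\}$ and $k\in\{1,2,3\}$}
\label{tab:tracks}
\end{center}
\end{table}

The two or three holes introduced together in (S2)--(S4) form a \emph{cluster}. Any
other hole, including those added in Section~\ref{sec:ordinary}, is a cluster by itself.
The holes of a cluster have the same type, different colors, and different subboards.

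\begin{lem}\label{lem:bounded}
Each subboard serves at most $K_0$ special holes, where $K_0$ is an absolute constant.
\end{lem}
\begin{proof}
Fix a type $s$, a row of Table~\ref{tab:tracks}, and $c$ or $k$. Then $j$ is an affine
function of $x$ with slope
$\theta\in\{3,-\frac19,-\frac95,-\frac{11}5,-\frac{23}{10}\}$. Apart from six tracks
from (S4) and at most six tracks whose color wraps around modulo $t$, the color is $x$
plus a constant. The five values \eqref{eq:five} are then affine in $x$, with slopes
$\theta$, $(1+\theta)/4$, $(1-\theta)/2$, $(3\theta-1)/4$, and $(3\theta+1)/2$. These
are fixed nonzero rational numbers, and $p$ is much larger than $t$. So each of the
five values is injective in $x$.
\end{proof}

\begin{lem}\label{lem:place}
The special holes can be placed in distinct cells, with the prescribed residues and on
their pinned lines, so that the following hold.
\begin{enumerate}[label=(\roman*)]
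\item No hole shares a line with another hole or a corner cell of its color.
\item The row of a hole is central unless the hole is pinned to a row, and likewise
for columns.
\item The demands of a cluster have distinct broken diagonals, apart from the pair
named in (S3).
\end{enumerate}
\end{lem}
\begin{proof}
For a fixed color, the rows and columns used for pinning are distinct and not central.
The diagonals used for pinning in (S2) and (S4) are distinct, have offset at most $2p$,
and contain no corner cell of that color. We place the clusters one at a time, and the
holes of a cluster in their given order. An unpinned hole is first pinned to a central
column of its band that its color has not yet used.

The candidates for a hole are the cells of its subboard on its pinned line that
satisfy (ii). For a second hole we also require the column to lie in the middle third
of the board. The diagonal of a third hole then has offset between $N/3$ and
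$2N/3+t$. In all cases there are at least $m/5$ candidates. We exclude a candidate if
\begin{itemize}
\item it is already a hole;
\item a line through it, other than the pinned line, contains a hole of the same color
or is a diagonal of offset at most $2p$;
\item it is for the second hole in (S3), and the resulting diagonal for the third hole
already contains a hole of the third color; or
\item it violates (iii).
\end{itemize}
The first three conditions exclude $O(1)$ candidates, by Lemma~\ref{lem:bounded} and
because a color has at most $22$ special holes in a band.

For the first hole of a cluster, (iii) amounts to \eqref{eq:distinct}, which excludes
at most two candidates. A later hole is pinned to a diagonal, so all four of its broken
diagonals vary injectively with the candidate. Hence $O(1)$ candidates repeat an earlier
broken diagonal of the cluster. Of the two conditions \eqref{eq:distinct} for this hole,
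one excludes at most one candidate. The other is constant along the pinned diagonal and
fails only for the second hole in (S3). Thus a candidate always remains. The second
exclusion keeps the pinned lines free for later holes, and it avoids the diagonals
$j-i=d$ that meet the corner.
\end{proof}

\subsection{Ordinary holes}
\label{sec:ordinary}

The remaining holes are called \emph{ordinary}. They come from a random solution on the
torus, which is repaired where it conflicts with the special holes.

\begin{lem}\label{lem:ordinary}
Each color $x$ can be given $m-k_x$ further tracks, with one hole for each of their
residues, so that $H_1,\dots,H_t$ are disjoint solutions that satisfy
Lemma~\ref{lem:prolong}(i) and the following.
\begin{enumerate}[label=(\roman*)]
\item An ordinary hole satisfies \eqref{eq:distinct} and has a central row or a central
column. Its column is central if it is top-singular, and its row is central if it is
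left-singular.
\item Two demands of the same kind that belong to different ordinary holes have
different subboards.
\item Each subboard serves at most two ordinary holes. For each type, at most six
ordinary holes are served by a subboard that also serves another cluster.
\end{enumerate}
\end{lem}
\begin{proof}
For each color and each $\rho\in\Z_m$, choose $\gamma_\rho\in\Z_p$ uniformly and
independently. For a fixed color $x$, let $B$ be the union of the sets
\[
B_\rho=\{(i,j): j\equiv\rho,\ i\equiv2\rho \!\!\pmod m,\quad
i\equiv2j+\gamma_\rho \!\!\pmod p\}.
\]
Every toric line contains exactly one cell of $B$. This cell lies in a set $B_\rho$
determined by the line, the \emph{index} of the line being $\rho$. It is uniformly
distributed over $p$ equally spaced cells of the line, one of each residue in the band.
The $m$ toric lines of a band have different indices. It follows that, for a band and
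$z$ toric lines of another direction,
\begin{equation}\label{eq:mean}
\text{the expected number of cells of $B$ in the band on these lines is } z/p.
\end{equation}
The residues of $B_\rho$ form a track with $\alpha=1/5$. We \emph{discard} $k_x$ fixed
indices and take the tracks of the other indices as the new tracks of color $x$.

\medskip\noindent\emph{The tracks.}
For two new tracks and a position in \eqref{eq:five}, the difference of the two values
at the same type does not depend on the type and is uniform in $\Z_p$. So, with
probability $1-O(t^2m^2/p)$, all new tracks of all colors are disjoint and (ii) holds.

Order the new tracks, and call one \emph{late at} $s$ if a subboard serving its hole of
type $s$ also serves a special hole or a hole of an earlier track. Given the earlier
tracks, this has probability at most $25tm/p$. The probability that two tracks are late
at the same type, for some type, is at most $p(tm)^2(25tm/p)^2=o(1)$. If this does not
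happen, then (iii) holds.

\medskip\noindent\emph{The random solution.}
Fix $x$. A diagonal is \emph{blocked} if it contains a special hole or a corner cell of
color $x$, or if all its cells violate one of the two conditions \eqref{eq:distinct}.
There are $O(1)$ blocked diagonals for each diagonal band. A cell is \emph{admissible} if
it satisfies (i), is not a special hole, is on no blocked diagonal, and is in no row or
column of a special hole of color $x$. A cell of $B$ is \emph{retained} if it is
admissible and its index is not discarded. It is \emph{good} if, in addition, its row and
column are central and its residue is on no special track of any color. We write
$q=(i_q,j_q)$ and claim that the following hold for all colors with probability $1-o(1)$.

\begin{enumerate}[label=(P\arabic*)]
\item Each band contains at most $10\eps m$ cells of $B$ that are not good.
\item For each broken diagonal, at most $10\eps m$ cells $q\in B$ in its band have the
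following property: its cell in the column of $q$ shares a row with a cell of $B$ that is
not good. The same holds with rows and columns interchanged.
\item For each row $i_0$, at most $\eps m$ cells $q\in B$ in its band are left-singular or
have $(i_0,j_q)$ on a blocked diagonal. The same holds for columns and top-singular cells.
\item For each cell $(i_0,j_0)$, there are at least $10^{-11}m^2$ pairs of distinct cells
$q,q'\in B$, with $q$ in the band of row $i_0$ and $q'$ in the band of column $j_0$, such
that the six diagonals through
\begin{equation}\label{eq:switch}
(i_0,j_q),\qquad (i_{q'},j_0),\qquad (i_q,j_{q'})
\end{equation}
are distinct and contain no cell of $B$.
\end{enumerate}

We estimate the expectations. In (P1), noncentral rows and columns contribute at most
$8\eps m+O(1)$. Blocked diagonals, rows and columns of special holes, and discarded
indices contribute $O(1)$. Here we use \eqref{eq:mean} for lines across the band and
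count lines within the band directly. Special tracks contribute $O(tm/p)$. The
expectation is thus at most $8\eps m+O(1)$.

In (P2), the row obtained from the cell $q\in B_\rho$ is uniform among the $p$ rows of some
index $\rho'$. The map $\rho\mapsto\rho'$ is a permutation of $\Z_m$ with one fixed point,
and for $\rho'\neq\rho$ the row is independent of $B_{\rho'}$. So the expectation is at
most $1$ plus $1/p$ times the expected number of cells of $B$ that are not good. This is
again at most $8\eps m+O(1)$. In (P3) the expectation is $O(1)$, by \eqref{eq:mean} and
the bound on singular residues.

In (P4), let $q\in B_\rho$ and $q'\in B_{\rho'}$. The six broken diagonals have the indices
\[
i_0-\rho,\quad \frac{i_0+\rho}3,\quad 2\rho'-j_0,\quad \frac{2\rho'+j_0}3,\quad
2\rho-\rho',\quad \frac{2\rho+\rho'}3 .
\]
These and $\rho,\rho'$ are eight distinct elements of $\Z_m$ for all but $O(m)$ pairs,
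and we count only such pairs. For each of the three cells \eqref{eq:switch}, the expected
number of pairs for which a diagonal through it has offset less than $N/20$ is at most
$(1/5+o(1))m^2$. In expectation, therefore, at least $m^2/3$ pairs have eight distinct
indices and six offsets of at least $N/20$. Given $\gamma_\rho$ and $\gamma_{\rho'}$ for
such a pair, the six diagonals avoid $B$ independently, each with probability at least
$1/20-1/p\geq1/40$. So the expectation is at least $40^{-6}m^2/3>2\cdot10^{-11}m^2$.

Changing one $\gamma_\rho$ changes the counts in (P1)--(P3) by at most $2$, and the count
in (P4) by at most $8m$. By McDiarmid's inequality, each of the $O(tN^2)$ assertions fails
with probability $e^{-\Omega(m)}$. Since $m\geq(\log n)^2$, the claim follows. We fix an
outcome with all the above properties.

\medskip\noindent\emph{The repair.}
Call a cell of $B$ \emph{pending} if it is not retained and its index is not discarded.
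Call a row or column \emph{free} if it contains neither a retained cell nor a special hole
of color $x$. In each row band, the number of free rows equals the number of pending cells,
and similarly for columns. Assign to each pending cell its own free row $i_0$ and its own
free column $j_0$ in its bands.

An \emph{option} for the pending cell is a pair $(q,q')$ as in (P4) such that $q$ and $q'$
are good and the three cells \eqref{eq:switch} are admissible. Using the option means
replacing $q$, $q'$, and the pending cell by these three cells. This preserves their three
residues, keeps the rows and columns of $q$ and $q'$ occupied, and fills row $i_0$ and
column $j_0$.

If $q$ and $q'$ are good and are not among the exceptions in (P3), then the first two
cells in \eqref{eq:switch} are admissible. The third has a central row and a central
column. Since its residue is fixed, it is a special hole or lies on a blocked diagonal for
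only $O(m)$ pairs. Thus each pending cell has at least $(10^{-11}-23\eps)m^2$ options.

Two options for different pending cells \emph{conflict} if they use a common cell of $B$ or
create cells on a common diagonal. By (P1), a cell of $B$ is used by at most $20\eps m^2$
options. Now fix a diagonal $\Delta$. If the third cell of an option is on $\Delta$, then
the pending cell is in the band of $\Delta$, and $q$ determines $q'$. By (P1) there are at
most $10\eps m^2$ such options. If the first cell is on $\Delta$, then $q$ is in the band
of $\Delta$ and determines the free row $i_0$, and hence the pending cell. The cell of $B$
in a free row is not good, so by (P2) there are at most $10\eps m^2$ such options. The same
holds for the second cell.

An option therefore conflicts with at most $(2\cdot20+6\cdot30)\eps m^2=220\eps m^2$ others.
Since $10^{-11}-23\eps>440\eps$, Haxell's theorem gives one option for each pending cell,
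with no conflicts. After these options are used, the resulting cells and the special holes
of color $x$ form a solution $H_x$ whose ordinary holes are all admissible. Ordinary holes
of different colors have different residues, so the solutions are disjoint.
\end{proof}

\subsection{Symbols}
\label{sec:symbols}

Put $K=K_0+2$. By Lemmas~\ref{lem:bounded} and~\ref{lem:ordinary}, each subboard serves at
most $K$ clusters.

\begin{lem}\label{lem:symbols}
There is a pandiagonal square $L$ of order $N$ that satisfies conditions (ii)--(iv) of
Lemma~\ref{lem:prolong}.
\end{lem}
\begin{proof}
We first give each cluster $C$ a label $\kappa(C)\in\Z_m$. Two clusters of the same type
must get different labels if they contain holes of the same color or are served by a common
subboard. Fix the type. Begin with the special clusters and the at most six ordinary holes
in Lemma~\ref{lem:ordinary}(iii). Each of these has to differ from $O(1)$ others among them,
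so they can be labeled greedily. Every color has exactly $m$ holes of the type, and its
remaining holes take its unused labels.

A demand $(h,\Delta)$ is \emph{settled} if $\overline\Delta$ contains a hole of the cluster
of $h$. The demands treated in (S2)--(S4), including both demands named in (S3), are
settled. An unsettled demand is \emph{shallow} if its offset is less than $\eps N$, and
\emph{deep} otherwise. The gaps of shallow demands lie in three squares of side $\eps N$ at
corners of the board. These squares contain no holes, and gaps of different diagonals in
them are disjoint.

By Lemma~\ref{lem:place}(ii), the only shallow demands of special holes are those in (S1),
and they already have witnesses. A shallow demand of an ordinary hole has offset more than
$p$, and more than $2p$ if it is of kind 4, since the other columns and rows are occupied by
pinned holes. So its gap contains a cell of its subboard, and at least two such cells for
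kind 4. By Lemma~\ref{lem:ordinary}(ii), two such demands with the same diagonal and
subboard must be of kinds 2 and 4. Hence every shallow demand can be given a witness in its
gap and its subboard, so that all witnesses and holes are distinct cells.

Consider a subboard $\beta$ and a cluster $C$ served by it. We claim that $\beta$ contains
at most one hole or witness of $C$, and that this cell is not on the broken diagonal of a
deep demand of $C$ with subboard $\beta$. There are three cases.
\begin{itemize}
\item $C$ has no witness in $\beta$. The holes of $C$ lie in different subboards, and deep
demands are unsettled, so the claim holds.
\item $C$ is an ordinary hole with a witness in $\beta$. If the demand is of kind 1 or 2,
then the column of the hole is not central, so the hole is not top-singular. Hence $\beta$
occurs only once among its five subboards. Kinds 3 and 4 are similar.
\item $C$ is a hole from (S1) with its witness in $\beta$. The hole is not in $\beta$ and
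has no other shallow demand. The other demand with the same image has a different subboard,
since otherwise $u=0$ or $v=0$, respectively, and the hole would be in $\beta$. The two
remaining demands come from a central row or column, so on their broken diagonals $j-i$ or
$i+j$ is at distance at least $\eps N$ from $0$ modulo $N$. For the witness, both values are
within $2p$ of $0$.
\end{itemize}

Let $z_C$ be the hole or witness of $C$ in $\beta$. If there is none, choose any cell of
$\beta$ that is off the broken diagonals of $C$ and differs from the cells of the other
clusters. The gap of each deep demand of $C$ with subboard $\beta$ meets $\beta$ in an arc of
at least $\eps m-1\geq m/\log n$ cells. There are at most $12$ such arcs, and they lie on
distinct broken diagonals by Lemmas~\ref{lem:place}(iii) and~\ref{lem:ordinary}(i).
Lemma~\ref{lem:flexible} gives a pandiagonal square $L_\beta$ in which $\kappa(C)$ occurs in
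$z_C$ and in each of these arcs, for every cluster $C$ served by $\beta$. Let $L$ be the
product of the squares $L_\beta$.

Every hole of a cluster $C$ of type $s$ has the symbol $(s,\kappa(C))$, which proves
condition (ii). On the broken diagonal of a demand of $C$, this symbol occurs in a hole if
the demand is settled, and in the gap otherwise. This proves (iii). Finally, suppose that two
border cells on a diagonal receive the same symbol. The two corresponding demands have the
same subboard and the same label, so they belong to one cluster. But two demands of a cluster
have the same broken diagonal only in (S3), where the diagonals themselves are different.
This proves (iv).
\end{proof}

\subsection{Results}
\label{sec:results}

By Lemmas~\ref{lem:prolong}, \ref{lem:ordinary}, and~\ref{lem:symbols}, we have
$\chi(G_n)=n$ whenever $n$ is sufficiently large and $n=mp+t$, with parameters as in
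\eqref{eq:parameters} and $\chi(G_t)=t$. It remains to find such parameters.

\begin{thm}\label{thm:main}
$\chi(G_n)=n$ for all sufficiently large $n$.
\end{thm}
\begin{proof}
By Bertrand's postulate, there are $r$ distinct primes between $\log n$ and $2^r\log n$. Let
$m$ be their product. Choose $a$ coprime to $210$ such that $n-ma$ is not divisible by $3$.
Consider the $r+1$ largest integers $p\equiv a\pmod{210}$ with $p\leq n/m-1$. Each prime
factor of $m$ divides at most one of them, so one of them is coprime to $210m$. For this $p$,
the number $t=n-mp$ satisfies \eqref{eq:parameters} and is not divisible by $3$.

If $n$ is even, then $t$ is odd. Hence $\gcd(t,6)=1$ and $\chi(G_t)=t$, which proves the
theorem for all sufficiently large even $n$. If $n$ is odd, then $t$ is even and
$t\geq m\geq(\log n)^r$. For sufficiently large $n$, the even case gives $\chi(G_t)=t$, and the
construction applies again.
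\end{proof}

Restricting the coloring to $k$ rows shows that the queen graph of a $k\times n$ board has
chromatic number $n$ for all $k\leq n$ when $n$ is sufficiently large. The threshold implicit
in our proof is far beyond the range of computer search, so the full statement that
$\chi(G_n)=n$ for every $n\geq11$ is not proved here.

\begin{thebibliography}{99}

\bibitem{AY86} B.~Abramson and M.~M.~Yung, Construction through decomposition: a
divide-and-conquer algorithm for the $N$-queens problem, in: Proceedings of the 1986 ACM Fall
Joint Computer Conference, 620--628.

\bibitem{BS09} J.~Bell and B.~Stevens, A survey of known results and research areas for
$n$-queens, Discrete Math. 309 (2009), 1--31.

\bibitem{DK74} J.~D\'enes and A.~D.~Keedwell, Latin Squares and Their Applications, Academic
Press, New York, 1974.

\bibitem{H01} P.~E.~Haxell, A note on vertex list colouring, Combin. Probab. Comput. 10 (2001),
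345--347.

\bibitem{IM66} M.~R.~Iyer and V.~V.~Menon, On coloring the $n\times n$ chessboard, Amer. Math.
Monthly 73 (1966), 721--725.

\bibitem{JMSW17} W.~Jarnicki, W.~Myrvold, P.~Saltzman, and S.~Wagon, Properties, proved and
conjectured, of Keller, Mycielski, and queen graphs, Ars Math. Contemp. 13 (2017), 427--460.

\bibitem{KO16} J.~I.~Kokkala and P.~R.~J.~\"Osterg{\aa}rd, The chromatic number of the square of
the $8$-cube, arXiv:1607.01605.

\bibitem{LS22} Z.~Luria and M.~Simkin, A lower bound for the $n$-queens problem, in: Proceedings
of the 2022 ACM-SIAM Symposium on Discrete Algorithms.

\bibitem{M89} C.~McDiarmid, On the method of bounded differences, in: Surveys in Combinatorics,
1989, Cambridge University Press, 148--188.

\bibitem{P18} G.~P\'olya, \"Uber die ``doppelt-periodischen'' L\"osungen des $n$-Damen-Problems,
in: W.~Ahrens, Mathematische Unterhaltungen und Spiele, Vol.~2, Teubner, 1918, 364--374.

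\bibitem{V04} M.~Vasquez, New results on the queens\_$n^2$ graph coloring problem, J. Heuristics
10 (2004), 407--413.

\bibitem{V06} M.~Vasquez, Coloration des graphes de reines, C. R. Math. Acad. Sci. Paris 342
(2006), 157--160.

\bibitem{VV18} M.~Vasquez and Y.~Vimont, On solving the queen graph coloring problem, in:
Combinatorial Algorithms (IWOCA 2017), Springer, 2018.

\bibitem{W74} R.~M.~Wilson, Concerning the number of mutually orthogonal Latin squares, Discrete
Math. 9 (1974), 181--198.

\end{thebibliography}

\end{document}
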